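# A short proof of the Cai–Low theorem on linear functionals over unions of convex sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cai and Low (2004) proved that, in Gaussian noise, a linear functional can be estimated over a union of $k$ pairwise intersecting convex sets with error of order $\sqrt{\ln k}$ times the modulus of continuity. We prove this using only nearest-point projection and the triangle inequality, followed by a bound on a Gaussian maximum. The proof needs no affine estimators, bias–variance trade-off, minimax theorem or compactness. A second short argument gives the bound for Cai and Low's own estimator, with explicit constants.

## 1. The theorem, earlier proofs, and what is new

### Setting

Let $H$ be $L_2$ (white noise model) or $\ell_2$ (sequence model), and put $\sigma=n^{-1/2}$. In either model we observe, for $u\in H$,
$$Y(u)=\langle u,f\rangle+\sigma Z(u),\qquad Z(u)\sim N(0,\|u\|^2).$$
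The unknown $f$ lies in $F=F_1\cup\dots\cup F_k$, where $k\ge2$, the sets $F_i\subset H$ are convex, and $F_i\cap F_j\ne\varnothing$ for all $i,j$. We estimate $Tf$, where $T$ is linear on the span of $F$. The sets need not be closed or bounded, and $T$ need not be continuous. The modulus of continuity is
$$\omega(\varepsilon)=\sup\{|Tg-Tf|:\ f,g\in F,\ \|g-f\|\le\varepsilon\}.$$
We assume $\omega(\sigma)<\infty$, since otherwise there is nothing to prove.

Each difference set $D_{ij}=F_j-F_i$ is convex and contains $0$. Its elements can therefore be shrunk:
$$h\in D_{ij},\ s\ge1\quad\Longrightarrow\quad h/s\in D_{ij}.\tag{1}$$
In particular, $\omega(\varepsilon)$ is finite for every $\varepsilon$.

The main theorem of Cai and Low [2, Theorem 4] states that, for closed $F_i$ and $p\ge1$, a certain estimator $\hat T^*$ satisfies
$$\sup_{f\in F}E|\hat T^*-Tf|^p\le C(p)\,M^p(\ln k)^{p/2}\,\omega(\sigma)^p.\tag{CL}$$
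This estimator selects among $k$ affine estimators. The constant $M$ measures their quality, and $M=1$ is always possible. The definitions are recalled in Section 3. Together with the classical two-point lower bound, (CL) shows that $\omega(\sigma)$ is the minimax rate for fixed $k$.

### Earlier proofs

The case of one convex set is due to Ibragimov and Has'minskii [6], Donoho and Liu [4], and Donoho [3].

Cai and Low first develop an exact bias–variance trade-off between two convex sets, which involves four cases and weak limits. They then bound the probability of selecting each estimator, split the estimators according to their bias, and sum Gaussian tails.

The simplest later treatment I know is that of Juditsky and Nemirovski [8, Section 3]. They obtain an affine estimator for each pair of sets from a convex–concave saddle-point problem. This follows [7], whose analysis rests on the Sion–Kakutani theorem. They then average the min–max and the max–min of these estimators. Their result covers Poisson and discrete models as well as Gaussian ones. It is stated for compact sets in finite dimension and a prescribed confidence level, so it does not contain (CL) as it stands.

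### What is new

Both approaches solve an estimation problem for each pair of sets and then combine the solutions. The first proof below does neither. It shows that $k^2$ linear coordinates control $T$ on $F$, and then fits the data in those coordinates.

**Theorem 1.** *For each $\varepsilon>0$, the estimator $\hat T_\varepsilon$ in (3) below satisfies, simultaneously for all $p\ge1$,*
$$\sup_{f\in F}\big(E|\hat T_\varepsilon-Tf|^p\big)^{1/p}\le\omega(\varepsilon)\Big(1+\frac\sigma\varepsilon\sqrt{4ep\ln k}\Big).$$
*For $\varepsilon=\sigma$ the right side is at most $5\sqrt{p\ln k}\;\omega(\sigma)$. For $\varepsilon=\sigma\sqrt{\ln k}$ it is at most $5\sqrt p\;\omega(\sigma\sqrt{\ln k})$.*

The choice $\varepsilon=\sigma$ gives the Cai–Low minimax bound in full generality. Its entire proof is Section 2.

Since (CL) names a particular estimator, we also prove that statement literally, by a pathwise inequality.

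**Theorem 2.** *The Cai–Low estimator $\hat T^*$ satisfies (CL) with $C(p)=(35\sqrt p)^p$, for every $M>0$ for which it is defined.*

The contribution is the proof; its ingredients are classical.

- Nearest-point separation underlies the optimal test between convex Gaussian hypotheses [1].
- Fitting finitely many coordinates in the maximum norm is the idea of polyhedral estimation [9]. For one compact convex set, [9] shows by a saddle-point argument that one coordinate suffices for one linear form. Lemma 1 is a one-sided counterpart with a direct proof.
- Formula (3) is McShane's extension formula [10].
- The argument of Section 3 is in the style of the analysis of Lepski-type selection rules, as in [5].

No result from these papers is assumed.

## 2. Proof of Theorem 1

The key observation is that a bound on $T$ inside a ball extends to a half-space.

**Lemma 1.** *Let $D$ be a convex subset of the domain of $T$, and let $\varepsilon>0$. Suppose $Th\le w$ for all $h\in D$ with $\|h\|\le\varepsilon$. Then there is a unit vector $u$ such that $Th\le w$ for all $h\in D$ with $\langle u,h\rangle<\varepsilon$.*

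*Proof.* The set $K=\{h\in D:Th>w\}$ is convex. If it is empty, any $u$ works. Otherwise let $v$ be the point of its closure nearest to $0$. Then $\|v\|\ge\varepsilon$, and $\langle v,h-v\rangle\ge0$ for $h\in K$. So $u=v/\|v\|$ satisfies $\langle u,h\rangle\ge\varepsilon$ on $K$. ∎

The only probability we need is the usual bound on a Gaussian maximum.

**Lemma 2.** *Let $\xi$ be the largest absolute value among at most $k^2$ standard normal variables, not necessarily independent. For $p\ge1$,*
$$\|\xi\|_{L^p}\le\sqrt{4ep\ln k},\qquad 1+\sqrt{4ep\ln k}\le5\sqrt{p\ln k}.$$

*Proof.* Let $r=\lceil2p\ln k\rceil$, so that $p\le2r$ and $2\ln k\le r\le4p\ln k$. By the arithmetic–geometric mean inequality, $E\xi^{2r}\le k^2(2r-1)!!\le k^2r^r$. Thus $\|\xi\|_{L^p}\le k^{1/r}\sqrt r\le\sqrt{er}$. The second inequality follows from $(\ln2)^{-1/2}+2\sqrt e<5$. ∎

*Proof of Theorem 1.* Put $w=\omega(\varepsilon)$. Apply Lemma 1 to each $D_{ij}$ to obtain unit vectors $u_{ij}$. Define vectors in $\mathbb R^{k^2}$ by
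$$Ug=\big(\langle u_{ij},g\rangle/\varepsilon\big)_{i,j},\qquad y=\big(Y(u_{ij})/\varepsilon\big)_{i,j}.$$

Let $f,g\in F$, so that $f-g$ lies in some $D_{ij}$. By (1), the vector $h=(f-g)/(1+\|Uf-Ug\|_\infty)$ also lies in $D_{ij}$. It satisfies $\langle u_{ij},h\rangle<\varepsilon$, so $Th\le w$. That is,
$$Tf-Tg\le w+w\|Uf-Ug\|_\infty\qquad(f,g\in F).\tag{2}$$

Define
$$\boxed{\ \hat T_\varepsilon=\inf_{g\in F}\big\{Tg+w\|y-Ug\|_\infty\big\}.\ }\tag{3}$$
Let $f$ be the true parameter and put $\delta=\|y-Uf\|_\infty$. Taking $g=f$ gives $\hat T_\varepsilon\le Tf+w\delta$. By (2) and the triangle inequality, every term in the infimum is at least $Tf-w-w\delta$. Hence
$$|\hat T_\varepsilon-Tf|\le w(1+\delta).$$
In particular, (3) is finite. As an infimum of $w$-Lipschitz functions of $y$, it is Lipschitz and so measurable. Finally, $\delta=(\sigma/\varepsilon)\max_{i,j}|Z(u_{ij})|$, and Lemma 2 gives the stated bounds. ∎

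## 3. Proof of Theorem 2

### The selection rule

An affine estimator has the form $a+Y(v)$. Its standard deviation is $\sigma\|v\|$, and its bias at $f$ is $a+\langle v,f\rangle-Tf$. Put
$$\omega_{ij}=\sup\{Th:\ h\in D_{ij},\ \|h\|\le\sigma\}.$$
Then $0\le\omega_{ij}\le\omega(\sigma)$, and $\omega_{ii}$ is the modulus of $F_i$ at $\sigma$.

The rule takes as input affine estimators $\hat T_i$ and $\hat T_{ij}$, for $i\ne j$, with the following properties.

**(A)** $E(\hat T_i-Tf)^2\le M^2\omega_{ii}^2$ for all $f\in F_i$.

**(B)** $\hat T_{ij}$ has standard deviation at most $\omega_{ij}$. Its bias is at most $\omega_{ij}/2$ on $F_i$ and at least $-\omega_{ij}/2$ on $F_j$.

Condition (A) is the hypothesis that defines $M$ in [2]. In Section 4 we construct such inputs, and we check that the particular $\hat T_{ij}$ of [2] satisfy (B).

The estimator [2, (33)] is $\hat T^*=\hat T_{\hat\imath}$, where $\hat\imath$ minimizes
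$$S_i=\max_{j\ne i}\ \max\left\{\frac{\hat T_{ij}-\hat T_i}{\omega_{ij}+M\omega_{ii}},\ \frac{\hat T_i-\hat T_{ji}}{\omega_{ji}+M\omega_{ii}}\right\}.$$
If a denominator vanishes, the two estimators in its numerator are constants that are unbiased at a point of $F_i\cap F_j$. The numerator then vanishes too, and we read the ratio as $0$.

### The risk bound, for any inputs satisfying (A) and (B)

Fix $f\in F_i$. Each of the $k^2$ inputs equals its mean plus its standard deviation times a standard normal variable. Let $\xi$ be the largest absolute value of these variables, and put $\eta=1+\xi$. By (A) and (B), for all $j\ne i$,
$$|\hat T_i-Tf|\le M\omega_{ii}\eta,\qquad \hat T_{ij}-Tf\le\omega_{ij}\eta,\qquad Tf-\hat T_{ji}\le\omega_{ji}\eta.$$
Thus $S_i\le\eta$, and so the selected index $j=\hat\imath$ has $S_j\le\eta$. If $j\ne i$, this gives
$$\hat T_j\le\hat T_{ij}+(\omega_{ij}+M\omega_{jj})\eta\le Tf+(2\omega_{ij}+M\omega_{jj})\eta,$$
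$$\hat T_j\ge\hat T_{ji}-(\omega_{ji}+M\omega_{jj})\eta\ge Tf-(2\omega_{ji}+M\omega_{jj})\eta.$$
Whether or not $j=i$, we conclude that
$$|\hat T^*-Tf|\le(M+2)\,\omega(\sigma)\,(1+\xi).\tag{4}$$

It remains to replace $M+2$ by a multiple of $M$. If every $\omega_{ll}$ is zero, then by (1) $T$ is constant on each $F_l$. It is then constant on $F$, so $\omega(\sigma)=0$ and we are done.

Otherwise choose $l$ with $\omega_{ll}>0$. At two points of $F_l$ within distance $\sigma$, the means of $\hat T_l$ differ by at most its standard deviation. By (A), this standard deviation and both absolute biases are at most $M\omega_{ll}$. Hence $\omega_{ll}\le3M\omega_{ll}$, so $M+2\le7M$.

Now (4) and Lemma 2 give
$$\|\hat T^*-Tf\|_{L^p}\le35M\sqrt{p\ln k}\;\omega(\sigma).\qquad∎$$

## 4. The inputs to the selection rule

This section makes Theorem 2 independent of the bias–variance theorems of [2]. It plays no part in Theorem 1. Fix $i,j$ and write $w=\omega_{ij}$.

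### Inputs exist with $M=1$

Take $u$ from Lemma 1 with $D=D_{ij}$ and $\varepsilon=\sigma$. The planar convex set
$$P=\{(\langle u,h\rangle,Th):h\in D_{ij}\}$$
misses the open quadrant $\{(x,t):x<\sigma,\ t>w\}$. Separating the two by a line gives $\alpha,\beta\ge0$, not both zero, with $\beta(t-w)\le\alpha(x-\sigma)$ on $P$. Since $0\in P$, we have $\alpha\sigma\le\beta w$. Thus $\beta>0$, and we may take $\beta=1$.

Put $\phi=T-\alpha\langle u,\cdot\rangle$ and $b=(w-\alpha\sigma)/2\ge0$. The separating inequality says that $\phi(g)-\phi(f)\le2b$ for $f\in F_i$ and $g\in F_j$. So the estimator
$$\inf_{F_i}\phi+b+\alpha Y(u)$$
has bias at most $b$ on $F_i$, bias at least $-b$ on $F_j$, and standard deviation $\alpha\sigma$. This gives (B). When $i=j$ it gives (A) with $M=1$, because $b+\alpha\sigma\le w$.

### Cai and Low's particular choice satisfies (B)

Put $L=w/\sigma$. As in [2], assume $w>0$; when $w=0$, the constant estimator just constructed serves.

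The recipe in [2, (9)–(12)] starts from convex sets $G\subset F_i$ and $G'\subset F_j$, a slope $0\le\ell\le L$, and a pair $f_0\ne g_0$ maximizing
$$T(g-f)-\ell\|g-f\|\qquad\text{over }(f,g)\in G\times G'.$$
Call the maximum $2b$. With $u=(g_0-f_0)/\|g_0-f_0\|$ and $\phi=T-\ell\langle u,\cdot\rangle$, the estimator is
$$\phi\big((f_0+g_0)/2\big)+\ell\,Y(u).\tag{5}$$

Differentiating the objective along segments shows that $f_0$ minimizes $\phi$ on $G$ and that $g_0$ maximizes $\phi$ on $G'$. Since $\phi(g_0)-\phi(f_0)=2b$, the bias of (5) is at most $b$ on $G$ and at least $-b$ on $G'$. Its standard deviation is $\ell\sigma\le w$. Moreover, (1) with $s=1+\|h\|/\sigma$ gives $Th\le w+L\|h\|$ on $D_{ij}$. So $b\le w/2$ when $\ell=L$.

When their extremal pair exists, Cai and Low use (5) with $G=F_i$, $G'=F_j$ and $\ell=L$. Then (B) follows.

Otherwise they apply (5) to the intersections of $F_i$ and $F_j$ with balls of radius $m\to\infty$. They use either $\ell_m=L$, or slopes $\ell_m<L$ with $b_m\le1/m$. They set $\hat T_{ij}=a+LY(u)$, where, along a subsequence, the intercepts converge to $a$ and the directions converge weakly to $u$.

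For the second choice of slopes we also have $\ell_m\to L$. Indeed, each $h\in D_{ij}$ with $\|h\|\le\sigma$ satisfies $Th\le2/m+\ell_m\sigma$ for large $m$. For either choice, therefore, the biases converge pointwise along the subsequence, $\limsup b_m\le w/2$, and $\|u\|\le1$. Every point of $F_i\cup F_j$ eventually lies in the ball, so (B) holds. This completes the proof of Theorem 2. ∎

## 5. Remarks

1. **Only the difference set matters.** The proof of Theorem 1 uses only that $F-F$ is a union of at most $k^2$ convex sets containing $0$. No decomposition of $F$ itself is needed.

2. **Non-Gaussian noise.** Gaussianity enters only through $EZ(u)^{2r}\le r^r$ for unit vectors $u$. Theorem 1 therefore holds for sub-Gaussian noise, with a change of constant.

3. **Disjoint sets.** Section 2 uses the intersection hypothesis only through (1). Without it, provided $\omega(\varepsilon)<\infty$, Lemma 1 still gives $|Tf-Tg|\le\omega(\varepsilon)$ for $f,g\in F$ with $\|Uf-Ug\|_\infty<1$. Report the supremum of $Tg$ over $g\in F$ with $\|y-Ug\|_\infty<1/2$, or $0$ if there is no such $g$. The error is at most $\omega(\varepsilon)$ whenever $\delta<1/2$, hence with probability at least $1-2k^2e^{-\varepsilon^2/(8\sigma^2)}$. So the same lemma gives a Gaussian fixed-confidence bound of the kind proved in [8], without compactness or finite dimension.

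## References

[1] M. V. Burnashev, On the minimax detection of an inaccurately known signal in a white Gaussian noise background. *Theory Probab. Appl.* 24 (1979).

[2] T. T. Cai and M. G. Low, Minimax estimation of linear functionals over nonconvex parameter spaces. *Ann. Statist.* 32 (2004), 552–576. arXiv:math/0406427.

[3] D. L. Donoho, Statistical estimation and optimal recovery. *Ann. Statist.* 22 (1994), 238–270.

[4] D. L. Donoho and R. C. Liu, Geometrizing rates of convergence, III. *Ann. Statist.* 19 (1991), 668–701.

[5] A. Goldenshluger and O. Lepski, Universal pointwise selection rule in multivariate function estimation. *Bernoulli* 14 (2008).

[6] I. A. Ibragimov and R. Z. Has'minskii, On nonparametric estimation of the value of a linear functional in Gaussian white noise. *Theory Probab. Appl.* 29 (1984).

[7] A. Juditsky and A. Nemirovski, Nonparametric estimation by convex programming. *Ann. Statist.* 37 (2009). arXiv:0908.3108.

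[8] A. Juditsky and A. Nemirovski, Near-optimal recovery of linear and $N$-convex functions on unions of convex sets. *Inf. Inference* 9 (2020). arXiv:1804.00355.

[9] A. Juditsky and A. Nemirovski, On polyhedral estimation of signals via indirect observations. *Electron. J. Statist.* 14 (2020), 458–502. arXiv:1803.06446.

[10] E. J. McShane, Extension of range of functions. *Bull. Amer. Math. Soc.* 40 (1934), 837–842.
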